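\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\sc Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rth}{{\mathbb{R}^3}}
\newcommand{\dc}{{\mathcal D}}
\newcommand{\zc}{{\mathcal Z}}
\newcommand{\cs}{\mathbin{\#}}

\title{A Simpler Proof of the Topological Classification of
Minimal Surfaces in $\rth$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the Frohman--Meeks classification of properly
embedded minimal surfaces in Euclidean three-space up to ambient isotopy.
\end{abstract}

\section{Introduction.}

Meeks and Yau \cite{MY} showed that the isotopy class of a properly embedded
minimal surface of finite topology in $\rth$ depends only on its
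homeomorphism type. Unknotting theorems for surfaces of infinite topology
came next, from Frohman \cite{Fr} in the triply periodic case and from
Frohman and Meeks \cite{FM1} in the case of one end. Frohman and Meeks
\cite{FM3} then settled the general case. Their answer involves two
invariants, recalled in Section 2: a linear ordering of the ends, defined up
to reversal, and a parity for each end that is neither first nor last.

\begin{thm}[Frohman--Meeks]\label{main}
Let $F$ and $F'$ be connected, properly embedded minimal surfaces in $\rth$.
There is a proper ambient isotopy carrying $F$ to $F'$ if and only if some
homeomorphism $F\to F'$ respects both the ordering of the ends and the
parities of the middle ends.
\end{thm}

The purpose of this paper is to simplify the proof. We use the three facts
about minimal surfaces on which \cite{FM3} also rests: the Ordering Theorem
\cite{FM2}, the theorem of Collin, Kusner, Meeks and Rosenberg that middle
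ends are isolated \cite{CKMR}, and Freedman's description of the complement
\cite{Fre}. Beyond routine cutting and pasting, we then need only two
classical theorems on \emph{compact} three-manifolds, Haken's lemma and
Waldhausen's theorem. The original proof also constructs least area annuli
and carries out a long induction on Whitehead moves of a graph. It quotes the
maximum principle at infinity, the one-ended theory of \cite{FM1}, a
classification of Heegaard surfaces with boundary in the ball, and a
uniqueness theorem for infinitely reducible splittings. We use none of these
as input, and the one-ended theorem comes out as a special case.

Two observations account for most of the saving. First, a compact connected
set far out in a noncompact Heegaard splitting lies in a compact Heegaard
splitting that is also far out (Lemma \ref{local}). Haken's lemma can
therefore be quoted as it stands, with control on where its disks and spheres
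lie. Second, the main difficulty of \cite{FM3}, which is to find trivial
handles far out in a slab, yields to a minimal position argument for a
meridian disk of a solid torus (Lemma \ref{torus}).

Several ideas are borrowed. The division into slabs and the search for
trivial handles are the plan of \cite{FM3}. So is the use of outermost arcs
in Lemma \ref{torus}; the difference is that we move the cutting surface and
leave the graph alone. Lemma \ref{trick} is a form of Frohman's observation
\cite{Fr} that a cycle of a spine which lies in a ball makes a splitting
reducible. Compact pieces related to those of Lemma \ref{local} appear in
\cite{FM1} and in Taylor's paper \cite{T}. Lemma \ref{RS} adapts the
triangulation argument of Reidemeister and Singer \cite{R,S}. Noncompact
versions of their theorem are in \cite{FM1,T}; we include a proof because a
slab has noncompact boundary.

The argument runs as follows. In Section 3 we cut $\rth$ along planes, each
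meeting $F$ in one circle, so that every piece contains one end of $F$. In
Section 4 we show that the surface in a piece either is a planar surface with
trivial handles added, or has infinite genus and absorbs trivial handles. In
both cases it is determined by its genus and by the sides of $F$ on which the
boundary planes end. Sliding handles from piece to piece then proves the
theorem.

\section{Preliminaries.}

Minimal surfaces are connected and properly embedded, and isotopies are
ambient. As is usual in dimension three, we pass freely between the smooth
and PL categories. An orientation-preserving diffeomorphism of $\rth$ is
isotopic to the identity, so we only have to construct orientation-preserving
homeomorphisms.

Let $F$ be a minimal surface. The closures $H_1,H_2$ of the components of
$\rth-F$ are its \emph{sides}. They are irreducible, since $F$ is connected
and noncompact. A graph over the exterior of a disk in the $x_1x_2$-plane
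that misses $F$ has each end of $F$ either above it or below it.

\begin{thm}[Ordering Theorem \cite{FM2}; see also {\cite[\S2]{FM3}}]
\label{order}
If $F$ has more than one end then, after a rotation, $\rth-F$ contains a
family of disjoint ends of horizontal planes and vertical catenoids such that
any two ends of $F$ lie on opposite sides of some member. Setting $e<e'$ when
$e$ is below and $e'$ is above a member orders the ends of $F$ linearly. A
diffeomorphism of $\rth$ carrying one minimal surface to another preserves or
reverses this ordering.
\end{thm}

An end that is neither greatest nor least is a \emph{middle} end.

\begin{thm}[Collin, Kusner, Meeks, Rosenberg \cite{CKMR}]\label{ckmr}
Every middle end of $F$ is an isolated point of the space of ends.
\end{thm}

\begin{thm}[Freedman \cite{Fre}]\label{freedman}
Each side of $F$ contains a locally finite family of disjoint disks, with
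boundaries in $F$, that cuts it into a locally finite family of compact balls
and copies of $S^1\times\R\times[0,\infty)$.
\end{thm}

The ends above a member of the family in Theorem \ref{order} form an open and
closed subset of the compact space of ends. By Theorem \ref{ckmr}, the
isolated ends are therefore ordered like an interval of integers, and there
is a limit end at the top or bottom exactly when this interval is unbounded
in that direction. Choose one member between each two consecutive isolated
ends. These are graphs of functions $u_j$, where $j$ runs over an interval
$I$ of integers, empty if $F$ has one end. Working outward from one index,
redefine each $u_j$ on a large disk so that $u_j<u_{j+1}$ on all of $\R^2$,
and so that $u_j\to\pm\infty$ uniformly on compact sets as $j\to\pm\infty$.
A diffeomorphism that moves points vertically carries these graphs to the
planes $P_j=\{x_3=j\}$.

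We work in the new coordinates from now on. Thus $F$ meets each $P_j$ in a
compact set, transversely after a small perturbation. Any two ends of $F$ are
separated by some $P_j$, and each region cut out by the planes contains
exactly one end.

Choose a disk $D_j\subset P_j$ whose interior contains $F\cap P_j$, and call
the annulus $A_j=P_j-\operatorname{int}D_j$ a \emph{fin}. The middle end
between $P_j$ and $P_{j+1}$ is \emph{even} if $A_j$ and $A_{j+1}$ lie in the
same side of $F$, and \emph{odd} otherwise. This is the parity of the number
of points in which a distant vertical line crosses the end, which is the
definition in \cite{FM3}.

\begin{lem}\label{link}
The curves $\partial D_j$ that lie in $H_i$ represent distinct nonzero mod
$2$ homology classes of $H_i$.
\end{lem}

\begin{proof}
Take a proper line in $F$ joining the two ends adjacent to $P_j$. The mod $2$
linking number with this line is a homology invariant of loops in the
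interior of $H_i$. It is $1$ for $\partial D_j$ and $0$ for every other
$\partial D_k$.
\end{proof}

\begin{prop}\label{necessary}
The condition in Theorem \ref{main} is necessary.
\end{prop}

\begin{proof}
Theorem \ref{order} takes care of the ordering. The mod $2$ homology class of
$F\cap P_j$ in $F$ depends only on how $P_j$ partitions the ends. If
$A_j\subset H_1$, this class bounds $P_j\cap H_2$ in $H_2$, while in $H_1$ it
is homologous to $\partial D_j$ and so is nonzero. Hence the partition
determines which side contains $A_j$. A diffeomorphism that preserves or
reverses the ordering matches up these partitions, so it preserves parity.
\end{proof}

For the rest of this section $F$ is any connected orientable surface with
compact, possibly empty, boundary. A \emph{compression body} over $F$ is
obtained from $F\times[0,1]$ by attaching a locally finite family of
$2$-handles along $F\times\{1\}$ and filling each resulting sphere with a
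ball. What remains of $F\times\{1\}$ is the \emph{inner boundary} $R$, which
we do not distinguish from $R\cup(\partial F\times[0,1])$. Equivalently, a
locally finite family of disks with boundaries in $F$ cuts the body into
balls and $R\times[0,1]$. The body is a regular neighborhood of a
\emph{spine} $R\cup\Gamma$, where $\Gamma$ is a locally finite graph.

We call $F\subset M$ a \emph{Heegaard surface} if it divides the
three-manifold $M$ into two compression bodies $H_1,H_2$ over $F$. Their
inner boundaries are $R_i=H_i\cap\partial M$. Cutting $H_i$ along a disk with
boundary in $F$, or along an incompressible annulus running from $F$ to
$R_i$, produces compression bodies. This is proved as in the compact case,
since only finitely many handles need to be changed.

\begin{thm}[Haken's lemma \cite{H}, {\cite[Lemma 1.1]{CG}}]\label{haken}
Let $G$ be a Heegaard surface, possibly with boundary, of a compact manifold
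$X$. Let $Z\subset X$ be a sphere that bounds no ball, or a disk whose
boundary is an essential curve in $R_1$ or $R_2$. By isotopy and surgery
along disks, discarding inessential spheres, $Z$ can be changed into a
surface $Z^*$ each of whose components meets $G$ in one circle.
\end{thm}

If $Z$ is a sphere, then $Z^*$ is a union of spheres homologous to $Z$ mod
$2$. If $Z$ is a disk, then $Z^*$ includes a disk, which we may take to have
the same boundary.

A \emph{trivial handle} of $F$ is a ball that meets $F$ in an unknotted
once-punctured torus. Replacing the punctured torus by a disk leaves a
Heegaard surface a Heegaard surface. For a closed discrete set
$Q\subset\operatorname{int}F$, the \emph{stabilization} $F\cs Q$ is obtained
by adding a small trivial handle at each point of $Q$. A stabilization of a
stabilization is again one, because a new handle can be slid out of an old
one.

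\begin{thm}[Waldhausen \cite{W}]\label{wald}
A surface with one boundary circle that divides a ball into two handlebodies
is isotopic, relative to its boundary, to a disk with trivial handles added.
\end{thm}

This applies to every ball whose boundary meets a Heegaard surface
transversely in one circle. The next lemma lets us use Haken's lemma in
noncompact manifolds.

\begin{lem}\label{local}
Let $F$ be a Heegaard surface of $M$. For each compact set $K\subset M$ there
is a compact set $K'$, empty if $K$ is, with the following property. Every
compact connected set $Z\subset M-K'$ lies in a compact submanifold
$X\subset M-K$ that has $F\cap X$ as a Heegaard surface.
\end{lem}

\begin{proof}
The manifold $M$ is a union of \emph{blocks}: the fibers of $F\times[-1,1]$,
the $2$-handles, and the balls. Each block has a compact connected
\emph{shadow} in $F$. For a fiber it is a point, and for a $2$-handle it is
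the attaching annulus. For a ball it is the part of $F$ covered by the ball,
together with the annuli of the adjacent $2$-handles. The shadow of a set is
the union of the shadows of the blocks that it meets.

By local finiteness the shadow of $K$ is compact, and so is the union $K'$ of
the blocks whose shadows meet it. The shadow of $Z$ is then compact,
connected and disjoint from that of $K$. Let $G\subset F$ be a thin
neighborhood of it. Let $X$ consist of $G\times[-1,1]$, the $2$-handles
attached within $G$, and the balls that fill the resulting spheres. Then $X$
contains $Z$ and misses $K$, and $G$ is a Heegaard surface of $X$ by
construction.
\end{proof}

\begin{rem}\label{batch}
We shall twice have infinitely many isotopies to perform, in any order, with
supports in the members of a locally finite family of compact sets. Group
these sets into a sequence of finite batches so that nonconsecutive batches
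are disjoint. Perform all the odd-numbered batches simultaneously, and then
all the even-numbered ones. The result is an ambient isotopy.
\end{rem}

\section{Cutting space along a family of planes.}

Let $F$ again be a minimal surface, in the coordinates of Section 2, and let
$M$ be $\rth$ cut open along the fins. This manifold is irreducible. Each fin
contributes to $\partial M$ an open annulus with core $\partial D_j$.

\begin{lem}\label{fins}
The disks $D_j$ can be chosen so that $F$ is a Heegaard surface of $M$.
\end{lem}

\begin{proof}
Fix a side $H$, and let $\dc$ be the family of disks given by Theorem
\ref{freedman}. Write each noncompact piece $W$ as
$S^1\times(\text{half plane})$. Cut it into solid tori along the annuli
$\Phi_n=S^1\times(\text{semicircle of radius }n)$, adjusted so that
$\partial\Phi_n\subset F$. These annuli and the disks of $\dc$ form a locally
finite family $\zc$ of compact incompressible surfaces in $H$, which we take
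transverse to the planes. We may assume that $\partial D_j$ misses $\zc$:
adjoin to $D_j$ the components of $\zc\cap P_j$ that meet it, fill in the
holes, and take a regular neighborhood.

By Lemma \ref{link} the fins are incompressible. So a circle in which a fin
meets some $Z\in\zc$ is essential on both surfaces or on neither. Since $H$
is irreducible, the inessential circles on $Z$ can be removed, innermost
first, by pushing disks of the fins across balls. These moves are supported
near the union of $Z$, the disks that its circles bound in the original fins,
the members of $\zc$ that meet those disks, and the balls so enclosed. As $Z$
varies these sets form a locally finite family, so Remark \ref{batch}
applies. Applying the inverse isotopy to $\zc$, we may assume that the fins
miss $\dc$ and meet the annuli only in essential circles.

Each fin in $H$ now lies in a noncompact piece $W$, and its core generates
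$\pi_1(W)$. By Lemma \ref{link}, $W$ contains at most one fin. To see that it
contains one, note that the two boundary curves of $\Phi_n$ converge to ends
$e,e'$ of $F$ as $n\to\infty$. Suppose that $e=e'$. Then an arc across
$\Phi_n$ can be closed up by a distant path in $F$. This gives an arbitrarily
distant loop that crosses the proper annulus
$S^1\times\{0\}\times[1,\infty)\subset W$ exactly once, which is impossible
because the complement of a round ball is simply connected. So $e\ne e'$.
Some $P_j$ separates these ends, and then $\Phi_n$ meets $A_j$ for large $n$.
Hence $A_j\subset W$.

Finally, enlarge $D_j$ so that $\partial A_j$ lies on some $\Phi_n$. Then
$A_j$ meets each solid torus of $W$ in finitely many annuli with longitudinal
boundary, and such annuli are boundary parallel. Isotope their boundary
curves to circles $S^1\times\{x\}$, and then straighten the annuli in each
solid torus separately. This makes $A_j$ the product of $S^1$ with a proper
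ray in the open half plane. So $W$ cut open along $A_j$ is
$\partial W\times[0,1]$, and $\dc$ exhibits $H$, cut open along its fins, as
a compression body.
\end{proof}

\begin{prop}\label{planes}
After an orientation-preserving homeomorphism of $\rth$, the surface $F$
meets each $P_j$ in the unit circle, and it meets each closed region $S$ cut
out by the planes in a Heegaard surface of $S$ with one end. Each end of $F$
stays in its region, and the end of each $P_j$ stays in the same side of $F$.
\end{prop}

\begin{proof}
By Lemma \ref{link}, $\partial D_j$ is essential in the side that contains
it. Lemma \ref{local} and Haken's lemma therefore give a disk
$D_j^*\subset M$, with the same boundary, that meets $F$ in one circle.
Exhaust $M$ by compact sets $K_n$. Each $K_n'$ meets only finitely many
$D_j$, so we can arrange that each $K_n$ meets only finitely many $D_j^*$.

It follows that we can select pairwise disjoint disks $D_j^*$ whose indices
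are unbounded in each direction in which $I$ is. Discard the others, and cut
$M$ and $F$ along the selected disks. Each piece inherits a Heegaard surface.
It contains only finitely many of the remaining curves $\partial D_j$, and by
innermost disk surgery each of them bounds a disk in the piece. Apply Haken's
lemma to these disks one at a time, cutting after each step. We obtain a
locally finite family of disjoint disks $D_j^*$, $j\in I$, each meeting $F$
in one circle.

Because $M$ is irreducible, a compactly supported isotopy carries any one of
these disks, or any two consecutive ones, to the corresponding disks $D_j$.
So the planes $A_j\cup D_j^*$ cut $\rth$ into standard slabs and half spaces,
which contain the same ends of $F$ as before. Straighten these regions one
after another.
\end{proof}

\section{The surface in a slab.}

In this section $S$ is $\R^2\times[0,1]$, $\R^2\times[0,\infty)$ or $\rth$.
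Until the final proof, $F$ is a Heegaard surface of $S$ that has one end and
meets each boundary plane in the unit circle. So $R_1$ and $R_2$ consist of
disks and annuli. Two such surfaces are \emph{equivalent} if an
orientation-preserving homeomorphism of $S$ preserves each boundary plane and
carries $H_i$ to $H_i'$ for $i=1,2$.

The disks of $H_i$ cut it into balls and products. Their \emph{dual graph}
has a vertex for each of these parts and an edge for each disk. Since $R_i$
is planar, the first Betti number of this graph is the genus of $F$. So if
the genus is positive, some disk of $H_i$ has boundary that does not separate
$F$. If the genus is infinite, there are infinitely many such disks.

\begin{lem}\label{planar}
If $F$ is planar, then $H_i$ is homeomorphic to $\partial H_i\times[0,1)$.
\end{lem}

\begin{proof}
The dual graph is a tree. The annuli of $R_i$ and the ends of the tree all
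give different ends of $F$, so there is just one of them in total. Thus $H_i$
is either a product $S^1\times[0,\infty)\times[0,1]$ or a ray of balls, with
finite trees of balls attached. Attaching these trees does not change the
manifold. Both $S^1\times[0,\infty)\times[0,1]$ and $D^2\times[0,\infty)$
have the stated form.
\end{proof}

We next look for trivial handles.

\begin{lem}\label{trick}
Let $X\subset S$ be a compact submanifold with Heegaard surface $F\cap X$.
Suppose that a simple closed curve $\gamma\subset F$ lies inside a ball
$B_0\subset\operatorname{int}X$, and crosses exactly once the boundary of a
disk $D\subset H_1\cap X$ with $\partial D\subset F$. Then $X$ contains a
trivial handle of $F$.
\end{lem}

\begin{proof}
Push $\gamma$ slightly into $H_1$ to get a curve $C$. A regular neighborhood
of $D\cup\gamma$ in $H_1$ is a solid torus with core $C$, cut off by a disk.
So $F\cap X$ is still a Heegaard surface after an open tubular neighborhood
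of $C$ is removed from $X$. In the resulting manifold $\partial B_0$ bounds
no ball. Haken's lemma gives disjoint spheres, each meeting $F$ in one
circle, whose union is homologous to $\partial B_0$ mod $2$.

These spheres separate $C$ from $\partial X$. So the region that they bound
around $C$ is a punctured ball in $X$, and it meets $F$ in a connected
surface. Join its boundary spheres into one by drilling along arcs in $F$.
This leaves a ball $B\subset X$ that contains $C$ and whose boundary meets
$F$ in one circle. Since $C$ crosses $D$ once, it is essential in $H_1$, so
$F\cap B$ is not a disk. Now apply Waldhausen's theorem.
\end{proof}

Far out in a slab a curve may wind around the axis, and then it lies in no
distant ball. The following lemma overcomes this.

\begin{lem}\label{torus}
Let $T$ be a solid torus, and let $U\subset T$ be a disjoint union of
handlebodies, with frontier $G$, that meets $\partial T$ in disks and at most
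one annulus. Assume that
\begin{enumerate}
\item some meridian disk $Y_0$ of $T$ meets $U$ in disks, and $\partial Y_0$
misses the disks of $U\cap\partial T$ and crosses the annulus, if there is
one, in one arc;
\item there is a disk $E\subset\operatorname{int}T$ with
$E\cap U=\partial E$, and $\partial E$ bounds no disk in $U$.
\end{enumerate}
Then some simple closed curve $\gamma\subset G$ lies inside a ball in
$\operatorname{int}T$ and crosses exactly once the boundary of a disk
$D\subset U$ with $\partial D\subset G$.
\end{lem}

\begin{proof}
Consider the disks $Y\subset T$ with $\partial Y=\partial Y_0$ that are
transverse to $G$ and $E$ and meet $U$ in disks. Choose one for which
$Y\cap E$ has the fewest components. Cutting $U$ along $Y$ gives
handlebodies.

Suppose that one of them, $V$, is not a ball. The part of $\partial V$
outside $G$ is a union of disjoint disks, because the annulus is cut open
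into a rectangle that joins the two copies of one disk of $Y\cap U$. So $V$
has a meridian disk $D$ and a dual curve $\gamma\subset\partial V$ with
$\partial D\cup\gamma\subset G-Y$. As $Y$ cuts $T$ into a ball, we are done.

Suppose instead that all these handlebodies are balls. Then $Y$ meets
$\partial E$, by assumption 2. The intersection $Y\cap E$ contains no circle,
since surgery on $Y$ along an innermost disk of $E$ would contradict
minimality. So an outermost arc of $Y\cap E$ cuts off a disk $E'\subset E$,
which meets $G$ in an arc $\beta$. Push $Y$ across $E'$. This removes an arc
from $Y\cap E$ and adds to $Y\cap U$ a band along $\beta$.

If the band joins two different disks of $Y\cap U$, we have contradicted
minimality. Otherwise it turns one disk into an annulus. This annulus lies in
the boundary of a ball, namely the ball adjacent to $\beta$ with a
neighborhood of $\beta$ removed. So its core bounds a disk in $U$ whose
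interior misses $Y$. Substitute this disk for the disk that the core bounds
in $Y$. The new $Y$ again meets $U$ in disks, and it has gained no
intersections with $E$. This also contradicts minimality.
\end{proof}

\begin{prop}\label{handles}
If $F$ has positive genus, it has a trivial handle. If $F$ has infinite
genus, it has a trivial handle outside any given compact set.
\end{prop}

\begin{proof}
For the first statement, take a disk $D$ of $H_1$ with nonseparating boundary
and a curve $\gamma\subset F$ that crosses $\partial D$ once. Both lie inside
a ball in $\operatorname{int}S$. Apply Lemma \ref{local} with $K$ empty, and
then Lemma \ref{trick}.

For the second, number the sides so that $R_1$ contains no more annuli than
$R_2$. Then $R_1$ contains at most one annulus, and none unless $S$ is a
slab. Let $\rho$ be the distance from the $x_3$-axis if $S$ is a slab, and
from the origin otherwise. Put the spine of $H_1$ in general position with
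respect to the surfaces $\rho=2,3,\dots$ and the half plane
$\{x_2=0,\ x_1>0\}$. After an isotopy, $H_1$ is a thin regular neighborhood
of this spine.

Given a compact set $K$, choose an integer $a\ge2$ such that $\rho<a$ on
$K'$. Some disk $E$ of $H_2$ with nonseparating boundary lies in
$\{\rho>a\}$. Its boundary bounds no disk in $H_1$, since otherwise a loop in
$F$ would cross a sphere exactly once. Choose an integer $b$ such that $E$
lies in the interior of $T=\{a\le\rho\le b\}$. Then $U=H_1\cap T$ is a union
of handlebodies.

If $S$ is a slab, then $T$ is a solid torus. Lemma \ref{torus} provides
$\gamma$ and $D$, with $Y_0$ the part of the half plane in $T$. Otherwise $U$
meets $\partial T$ only in disks. Its component containing $\partial E$ is
not a ball, so it has a meridian disk $D$ and a dual curve $\gamma$ with
$\partial D\cup\gamma\subset F$. Here $T$ is a ball or a spherical shell, so
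$\gamma$ lies inside a ball in $\operatorname{int}T$. In either case Lemma
\ref{local} places $T$ in a submanifold $X$ that misses $K$, and Lemma
\ref{trick} applies.
\end{proof}

The next two lemmas show how to use trivial handles once they have been
found.

\begin{lem}\label{slide}
Let $\Sigma$ be any connected, properly embedded surface in $S$. Let $Q,Q'$
be closed discrete subsets of its interior that have the same cardinality and
accumulate at the same ends of $\Sigma$. Then $\Sigma\cs Q$ and
$\Sigma\cs Q'$ are isotopic.
\end{lem}

\begin{proof}
We may assume that $Q$ and $Q'$ are disjoint. If they are finite, match their
points in any way. If they are infinite, we use a rearrangement argument that
goes back to von Neumann. Enumerate both sets, put a metric on the end
compactification of $\Sigma$, and let $L$ be the common set of accumulation
points. At the $n$th step take the first unmatched point $p$, alternately
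from $Q$ and from $Q'$. Match it with an unmatched point of the other set at
distance less than $\operatorname{dist}(p,L)+1/n$.

These distances tend to zero. So for each compact $K\subset\Sigma$, all but
finitely many pairs have both points in one component of $\Sigma-K$. Hence
the pairs can be joined by a locally finite family of arcs in $\Sigma$, each
avoiding all other points of $Q\cup Q'$. Slide each handle along its arc,
using Remark \ref{batch}.
\end{proof}

\begin{lem}\label{RS}
Two Heegaard surfaces of $S$ with the same $R_1$ and $R_2$ have equivalent
stabilizations.
\end{lem}

\begin{proof}
Attach an external collar to $S$ along $R_2$; this does not affect
equivalence. For a locally finite graph $\Lambda\subset S$, let $F[\Lambda]$
be the frontier of a regular neighborhood of $R_1\cup\Lambda$ in the enlarged
manifold. Thus $F=F[\Gamma]$, where $R_1\cup\Gamma$ is a spine of $H_1$.
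Adding to $\Lambda$ an edge with a free endpoint does not change
$F[\Lambda]$. Adding an edge that is parallel into $F[\Lambda]$ across a disk
adds a trivial handle.

The disks of $H_2$ cut it into balls and $R_2\times[0,1]$. Triangulate $R_2$
so that the vertical walls over its edges miss these disks. Extend the disks
and the walls through $H_1$ to the spine. Add to $\Gamma$ the vertical arcs
over the vertices of $R_2$, and then the edges of $R_2$, each of which is
parallel into the surface across its wall. (Nothing is added over
$\partial R_2$, which already lies in $R_1$.) The resulting graph $\Gamma_1$
defines a stabilization of $F$. It is also the $1$-skeleton of a locally
finite cell decomposition of $S$ relative to $R_1$, whose $2$-cells are the
disks, the walls and the triangles of $R_2$.

Let $\tau$ be any triangulation of $S$ that subdivides this decomposition. We
claim that $F[\tau^{(1)}]$ is a stabilization of $F[\Gamma_1]$. First add the
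edges of $\tau$ that lie in $2$-cells. In each cell add them one at a time,
so that each touches the graph already present. Each edge either has a free
endpoint or divides a disk in two, so we obtain a stabilization $\hat F$.

The $2$-cells cut the second side of $\hat F$ into the external collar and
one ball $B$ for each $3$-cell. The remaining edges drill a graph out of $B$.
What is left of $B$ is a handlebody, because it is a regular neighborhood of
the dual graph of $\tau$ in that cell. The surface $\hat F\cap B$ is a sphere
with holes, so it contains a disk $\delta$ that includes all the points where
the drilled graph is attached. The circle $\partial\delta$ bounds a disk just
behind $\delta$ in the first side of $\hat F$, and a disk in $B$ parallel to
$\partial B-\delta$. These two disks enclose a ball, which $F[\tau^{(1)}]$
divides into two handlebodies. By Waldhausen's theorem, the change inside
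this ball is an addition of trivial handles. At each stage the changes are
made cell by cell, so they are locally finite. This proves the claim.

The cell decompositions obtained from two Heegaard surfaces have a common
subdivision $\tau$, and $F[\tau^{(1)}]$ is then a stabilization of both.
\end{proof}

\begin{thm}\label{slab}
\begin{enumerate}
\item If $F$ has finite genus, it is a stabilization of a planar Heegaard
surface. If $F$ has infinite genus, it is equivalent to each of its
stabilizations.
\item Two surfaces $F,F'$ with the same $R_1$ and $R_2$ are equivalent if
both are planar or both have infinite genus.
\end{enumerate}
\end{thm}

\begin{proof}
In finite genus, statement 1 follows from Proposition \ref{handles} by
induction. In infinite genus that proposition gives $F=\Sigma\cs Q$ with $Q$
infinite. Every stabilization of $F$ has the form $\Sigma\cs Q'$ with $Q'$
infinite. Since $\Sigma$ has one end, Lemma \ref{slide} applies.

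In infinite genus, statement 2 follows from statement 1 and Lemma \ref{RS}.
If $F$ and $F'$ are planar, orient them as parts of $\partial H_1$ and
$\partial H_1'$, and choose an orientation-preserving homeomorphism between
them that fixes the boundary. Together with the identity of $\partial S$, it
gives homeomorphisms $\partial H_i\to\partial H_i'$. These extend over $H_i$
by Lemma \ref{planar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Proposition \ref{necessary}. Conversely, let $h\colon F\to F'$
be a homeomorphism as in the theorem. After turning $F'$ upside down by a
rotation if necessary, $h$ preserves the ordering. Put both surfaces in the
position of Proposition \ref{planes}, with the planes indexed so that
corresponding ends lie in the same region. Because the parities agree, we can
number the sides so that $F$ and $F'$ determine the same $R_1$ and $R_2$ in
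every region.

Let $g(S)\le\infty$ be the genus of $F\cap S$. By Theorem \ref{slab}(1) we
may write $F=F_0\cs Q$, where $Q$ has $g(S)$ points in each region $S$, and
$F_0\cap S$ is planar if $g(S)$ is finite and has infinite genus otherwise.
Write $F'=F_0'\cs Q'$ in the same way. Now $g(S)$ is infinite exactly when
the end in $S$ is nonplanar, a property that $h$ preserves. So by Theorem
\ref{slab}(2), $F_0$ and $F_0'$ are equivalent in every region.

On each plane these equivalences restrict to orientation-preserving
homeomorphisms that preserve the unit circle. Any two such maps are isotopic
through maps of the same kind, so the equivalences fit together after a
correction in collars of the planes. We may therefore assume that $F_0=F_0'$.

The planes cut $F$ along separating circles. Hence the cardinality of $Q$ is
the genus of $F$, and $Q$ accumulates exactly at the nonplanar ends of $F$,
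limit ends included. The same holds for $Q'$ and $F'$. Since $h$ preserves
the genus and the set of nonplanar ends, Lemma \ref{slide} shows that
$F_0\cs Q$ and $F_0\cs Q'$ are isotopic. Every change of coordinates that we
made preserves orientation, so the original surfaces $F$ and $F'$ are
properly ambiently isotopic.
\end{proof}

\end{document}
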